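\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Proj}{Proj}
\newcommand{\ip}[2]{\langle #1,#2 \rangle}
\newcommand{\C}{\mathbb{C}}

\title{\bf A Short Proof of the Sylvester-Gallai Theorem for Subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider $k$-dimensional subspaces of $\C^\ell$ that meet pairwise only in zero. Dvir and Hu
proved that if each of them forms a dependent triple with a $\delta$ fraction of the others, then
together they span $O(k^4/\delta^2)$ dimensions. Dvir, Garg, Oliveira and Solymosi improved the
bound to $4k/\delta$. Both proofs rest on a scaling theorem. We prove the bound $4k/\delta$ using
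only a separating hyperplane and two applications of the Cauchy-Schwarz inequality.

The main step finds a nonzero linear map after which the sum of the orthogonal projections onto
the subspaces has small norm. If the map is allowed to be singular, it exists for every
arrangement, and finding it is a convex problem.
\end{abstract}

\section{Introduction}

By the Sylvester-Gallai theorem, a finite set of points in real space is collinear if every line
through two of its points contains a third. Kelly~\cite{Kel86} showed that over the complex
numbers such a set is coplanar. Barak, Dvir, Wigderson and Yehudayoff~\cite{BDWY} considered sets
in which each point is only required to have this property with a $\delta$ fraction of the others,
and bounded the dimension by $O(1/\delta^2)$. Dvir, Saraf and Wigderson~\cite{DSWa} obtained the
correct order, $O(1/\delta)$.

Dvir and Hu~\cite{DH} replaced the points by $k$-dimensional subspaces, calling a triple dependent
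when it fits in $2k$ dimensions. Their main theorem is the following statement, with
$O(k^4/\delta^2)$ on the right-hand side.

\begin{theorem}\label{thm:sg}
Let $k\geq1$ and $\delta>0$, and let $V_1,\ldots,V_n\subseteq\C^\ell$ be $k$-dimensional subspaces,
any two of which intersect in $\{0\}$. Assume that each $a\in[n]$ has at least $\delta n$ indices
$b\neq a$ for which $V_a+V_b$ contains some $V_c$ with $c\notin\{a,b\}$. Then
\[
\dim(V_1+\cdots+V_n)\leq\frac{4kn}{\delta n+4}<\frac{4k}{\delta}.
\]
\end{theorem}

The bound $4k/\delta$ is due to Dvir, Garg, Oliveira and Solymosi~\cite{DGOS}, and our
contribution is a much shorter proof of it. The first inequality can be an equality. Placing $n/3$
dependent triples in independent $2k$-dimensional spaces gives $\delta n=2$ and dimension $2kn/3$.
The assumption on intersections cannot be dropped, as the coordinate planes of $\C^\ell$
show~\cite{DH}.

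\subparagraph{Overview of the proof:}
Let $d$ be the dimension of the arrangement. For a linear map $M$ on its span, consider
$A=\sum_i\Proj_{M(V_i)}$, where $\Proj_W$ is the orthogonal projection onto $W$. We estimate the
spectral norm $\|A\|$ from both sides.

Subspaces that are linearly dependent cannot be close to pairwise orthogonal. Computing $\tr(A^2)$
turns this into the bound $\|A\|\geq1+\delta n/4$. The computation is valid for \emph{every}
nonzero $M$, because even a singular map preserves the relations $V_c\subseteq V_a+V_b$. On the
other hand, the next theorem gives \emph{some} nonzero $M$ with $\|A\|\leq kn/d$. The two estimates
together are Theorem~\ref{thm:sg}.

\begin{theorem}\label{thm:map}
Let $V_1,\ldots,V_n$ be subspaces with $V_1+\cdots+V_n=\C^d$, where $d\geq1$. There is a nonzero
linear map $M:\C^d\to\C^d$ such that
\[
\Big\|\sum_{i=1}^n\Proj_{M(V_i)}\Big\|\leq\frac1d\sum_{i=1}^n\dim V_i.
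\]
\end{theorem}

No general position assumption is made, and there is no error term. In exchange, $M$ may have to be
singular. For example, if $V_1=V_2$ and $V_3$ are the two axes of $\C^2$, then $M$ must kill $V_1$.

Theorem~\ref{thm:map} has a short proof because the bound $\|A\|\leq\lambda$ follows from the
inequalities
\begin{equation}\label{eqn:goal}
\|Mv_1+\cdots+Mv_n\|^2\leq\lambda\big(\|Mv_1\|^2+\cdots+\|Mv_n\|^2\big)
\qquad\forall v_1\in V_1,\ldots,v_n\in V_n,
\end{equation}
and these are \emph{linear} in the matrix $M^*M$. A solution can therefore be read off from a
separating hyperplane.

\subparagraph{Connection to earlier work.}
Theorem~\ref{thm:map} is a relative of the theorems of Forster~\cite{For02} and
Barthe~\cite{Bar98}, which put vectors in radial isotropic position by an invertible map. The idea
of treating subspaces by such a change of coordinates comes from~\cite{DH}, following~\cite{DSWb}.
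The proof in~\cite{DH} extends Barthe's theorem by finding an approximate critical point of a
log-determinant function. It handles the obstructions to that theorem by random sampling and a
recursion on quotients, and finishes with a matrix rank bound. The proof in~\cite{DGOS} encodes the
dependencies in a design matrix with block entries and scales it by a Sinkhorn-type iteration.
Convergence is shown through a notion of capacity and a theorem on Brascamp-Lieb
constants~\cite{BCCT}. None of these steps is needed here.

The closest arguments to ours concern the case $k=1$. De Borbon and Panov~\cite{dBP} combine
isotropic position with the frame potential inequality (Welch bound) to prove incidence
inequalities for hyperplane arrangements. Kroeker and Lund~\cite[Section~2]{KL} first contract an
extremal flat, then apply Barthe's theorem in the quotient, and then use the same inequality on
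each line. This gives Theorem~\ref{thm:sg} for $k=1$, and also Theorem~\ref{thm:map} for
one-dimensional spaces up to an arbitrarily small error. Our Section~\ref{sec:main} is the subspace
version of the second moment computation in these two papers.

What we add is the argument of Section~\ref{sec:map}. It replaces the choice of a quotient, the
scaling theorem and the passage to a limit by one step, for subspaces of any dimensions. It too has
antecedents. Producing a Euclidean seminorm by separation is a standard device in Banach space
theory, as in Pietsch's factorization theorem. Diakonikolas, Kane and Tzamos~\cite{DKT} compute
Forster transforms with a different semidefinite program, whose feasibility they deduce from a
version of Forster's theorem.

\subparagraph{Organization.}
Section~\ref{sec:reduction} derives Theorem~\ref{thm:sg} from a statement about dependent sets,
Theorem~\ref{thm:main}, which also covers the $(\alpha,\delta)$-systems of~\cite{DH}.
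Theorem~\ref{thm:map} is proved in Section~\ref{sec:map} and Theorem~\ref{thm:main} in
Section~\ref{sec:main}.

\section{Reduction to dependent sets}\label{sec:reduction}

A singular map can change dimensions and create intersections, so we first restate the hypothesis
in terms of inclusions alone.

\begin{definition}[dependent set]\label{def:dep}
Let $V_1,\ldots,V_n$ be subspaces of $\C^\ell$. A set $S\subseteq[n]$ with $|S|\geq3$ is
\emph{dependent} if $V_c\subseteq V_a+V_b$ for all distinct $a,b,c\in S$. A two-element set
$\{a,b\}$ is \emph{dependent} if $V_a=V_b$.
\end{definition}

For any linear map $M$ we have $M(V_a+V_b)=M(V_a)+M(V_b)$. Hence a set that is dependent for
$V_1,\ldots,V_n$ is also dependent for $M(V_1),\ldots,M(V_n)$.

\begin{theorem}\label{thm:main}
Let $\alpha,k\geq1$ and $\delta>0$. Let $V_1,\ldots,V_n\subseteq\C^\ell$ be subspaces of dimension
at most $k$, and let $\mathcal S$ be a list of dependent sets such that
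\begin{enumerate}
\item any two distinct indices lie together in at most $\alpha$ sets of $\mathcal S$;
\item $\sum_{S\in\mathcal S:\,a\in S}(|S|-1)\geq\delta n$ for every $a\in[n]$.
\end{enumerate}
Then $\dim(V_1+\cdots+V_n)\leq4\alpha kn/(\delta n+4\alpha)<4\alpha k/\delta$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:sg} using Theorem~\ref{thm:main}]
For each $2k$-dimensional space $U$ containing at least three of the $V_i$, put the set
$S_U=\{i:V_i\subseteq U\}$ in $\mathcal S$. If $a,b\in S_U$ are distinct, then $V_a+V_b=U$, since
$V_a\cap V_b=\{0\}$. So $S_U$ is dependent, and two indices lie together in at most one such set.
If $V_a+V_b$ contains a third space, then $a$ and $b$ both lie in $S_{V_a+V_b}$, which gives the
second condition. Now apply Theorem~\ref{thm:main} with $\alpha=1$.
\end{proof}

An $(\alpha,\delta)$-system in the sense of~\cite{DH} is a list of dependent sets of size two or
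three that satisfies the first condition and covers every index at least $\delta n$ times. It
therefore satisfies the second condition as well. Thus Theorem~\ref{thm:main}, applied to the
complexified spaces, also implies the bound $O(\alpha^2k^4/\delta^2)$ proved there for such systems
(for which $\delta/\alpha\leq2$). This is the only reason for allowing $\alpha>1$ and two-element
sets.

\section{A substitute for Barthe's theorem}\label{sec:map}

In this section we prove Theorem~\ref{thm:map}. Put $\lambda=\frac1d\sum_i\dim V_i>0$. For
$v=(v_1,\ldots,v_n)\in V_1\times\cdots\times V_n$, define the $d\times d$ Hermitian matrix
\[
H(v)=ss^*-\lambda\sum_{i=1}^nv_iv_i^*,\qquad\text{where }s=v_1+\cdots+v_n.
\]
Let $\mathcal K$ be the set of all finite sums of such matrices. It is a convex cone containing
$0$, because $cH(v)=H(\sqrt c\,v)$ for $c\geq0$.

\begin{lemma}\label{lem:cone}
No matrix in $\mathcal K$ is positive definite.
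\end{lemma}

\begin{proof}
Suppose that $\sum_ts_ts_t^*-\lambda\sum_{t,i}v_{ti}v_{ti}^*$ is positive definite, where
$v_{ti}\in V_i$ and $s_t=\sum_iv_{ti}$. Then so is $G=\sum_ts_ts_t^*$. Applying $G^{-1/2}$ to all
the vectors and subspaces preserves both this supposition and the dimensions, so we may assume that
$G=I$. Taking traces gives
\[
\sum_t\|s_t\|^2=d\qquad\text{and}\qquad\sum_{t,i}\|v_{ti}\|^2<\frac d\lambda.
\]
With $Q_i=\Proj_{V_i}$ we also have
\[
\sum_{t,i}\|Q_is_t\|^2=\sum_i\tr(Q_iG)=\sum_i\dim V_i=\lambda d.
\]
Since $v_{ti}=Q_iv_{ti}$, the Cauchy-Schwarz inequality yields the contradiction
\[
d=\sum_t\ip{s_t}{s_t}=\sum_{t,i}\ip{v_{ti}}{s_t}=\sum_{t,i}\ip{v_{ti}}{Q_is_t}
<\sqrt{d/\lambda}\cdot\sqrt{\lambda d}=d.\qedhere
\]
\end{proof}

We use the separating hyperplane theorem \cite[Theorem~11.3]{Roc70}: given disjoint nonempty convex
sets $C_1,C_2$ in a finite-dimensional real vector space, there is a nonzero linear functional
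$\varphi$ with $\varphi(x)\leq\varphi(y)$ for all $x\in C_1$ and $y\in C_2$.

\begin{proof}[Proof of Theorem~\ref{thm:map}]
By Lemma~\ref{lem:cone}, we can separate $\mathcal K$ from the positive definite matrices in the
real vector space of Hermitian matrices. That is, there is a Hermitian matrix $X\neq0$ with
\[
\tr(XH)\leq\tr(XY)\qquad\text{for all $H\in\mathcal K$ and all positive definite $Y$.}
\]
Taking $H=0$ and letting $Y\to yy^*$ shows that $y^*Xy\geq0$ for every $y$. So $X=M^*M$ for some
$M\neq0$. Letting $Y\to0$ shows that $\tr(XH(v))\leq0$ for every $v$. As $\tr(Xyy^*)=\|My\|^2$,
this is exactly~\eqref{eqn:goal}.

Let $P_i=\Proj_{M(V_i)}$. The matrix $A=\sum_iP_i$ is positive semidefinite, so it has a unit
eigenvector $x$ with eigenvalue $\|A\|$. Choose $v_i\in V_i$ with $Mv_i=P_ix$.
Then~\eqref{eqn:goal} reads
\[
\|A\|^2=\|Ax\|^2\leq\lambda\sum_i\|P_ix\|^2=\lambda\ip{Ax}{x}=\lambda\|A\|,
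\]
and hence $\|A\|\leq\lambda$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

The following lemma measures how far the spaces in a dependent set are from being orthogonal. Sums
over $a\neq b$ run over ordered pairs.

\begin{lemma}\label{lem:local}
Let $S$ be a dependent set for subspaces $W_1,\ldots,W_n$, and let $P_a=\Proj_{W_a}$. Then
\[
\sum_{a\neq b\in S}\tr(P_aP_b)\geq\frac{|S|-1}{4}\sum_{a\in S}\dim W_a.
\]
\end{lemma}

\begin{proof}
Let $r=|S|$ and $m=\sum_{a\in S}\dim W_a$. We may assume $m>0$. If $r=2$, the two projections are
equal and the left side is $m$.

Let $r\geq3$ and $B=\sum_{a\in S}P_a$. The two spaces of smallest dimension in $S$ span all the
others, so $\rank B\leq2m/r$. Cauchy-Schwarz, applied to the nonzero eigenvalues of $B$, gives
\[
\tr(B^2)\geq\frac{(\tr B)^2}{\rank B}\geq\frac{m^2}{2m/r}=\frac{rm}{2}.
\]
The terms $\tr(P_a^2)$ contribute $m$ to $\tr(B^2)$. The remaining terms thus add up to at least
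$(r-2)m/2$, which is at least $(r-1)m/4$ because $r\geq3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $V_1+\cdots+V_n=\C^d$ with $d\geq1$. Take $M$ from Theorem~\ref{thm:map}, and
put $W_a=M(V_a)$, $P_a=\Proj_{W_a}$ and $A=\sum_aP_a$. Then $\|A\|\leq kn/d$. Since $M\neq0$ and
the $V_a$ span $\C^d$, we have $\tr A=\sum_a\dim W_a>0$.

The sets in $\mathcal S$ are dependent for $W_1,\ldots,W_n$, and $\tr(P_aP_b)\geq0$ for all $a,b$
because both factors are positive semidefinite. Using the first condition, Lemma~\ref{lem:local}
and the second condition, in this order,
\[
\alpha\sum_{a\neq b}\tr(P_aP_b)
\geq\sum_{S\in\mathcal S}\ \sum_{a\neq b\in S}\tr(P_aP_b)
\geq\sum_{a=1}^n\dim W_a\sum_{S\in\mathcal S:\,a\in S}\frac{|S|-1}{4}
\geq\frac{\delta n}{4}\tr A.
\]
Therefore
\[
\Big(1+\frac{\delta n}{4\alpha}\Big)\tr A
\leq\tr A+\sum_{a\neq b}\tr(P_aP_b)
=\tr(A^2)\leq\|A\|\tr A\leq\frac{kn}{d}\tr A.
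\]
Dividing by $\tr A$ gives $d\leq4\alpha kn/(\delta n+4\alpha)$.
\end{proof}

\end{document}
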